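\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\backslash}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

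\begin{document}

\title{On the sup norms of smooth cusp forms and their Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many derivatives are needed to bound the smooth vectors of a cuspidal representation with a prescribed rate of decay.
We determine this number for all generic representations, in particular for all cusp forms on $\SL_n$ over number fields.
For simple groups other than $\mathrm{SO}(n,1)$, we show that the largest possible exponent characterizes the generic representations.
In general, we express the number through nilpotent orbits, with an error of at most half the Gelfand--Kirillov dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sup norms of smooth cusp forms}
The smooth vectors of a cuspidal representation $\pi$ are rapidly decreasing \cite{MS}, so their sup norm is dominated by some Sobolev norm.
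Bernstein, Ganguly, Kr\"otz, Kuit and Sayag \cite{BGKKS} ask for the least order of such a norm, which they call the automorphic Sobolev threshold.
They place it between half the Gelfand--Kirillov dimension and half the Sobolev gap, two invariants of the abstract representation.
The method of Bernstein and Reznikov \cite{BR} gives the lower end on compact quotients.
The upper end is reached in \cite{BGKKS} for $\SL_2(\R)$, and for tempered minimal principal series with a non-zero regular Fourier coefficient.

These results leave open the threshold of a general cusp form on $\SL_n$.
They also leave open which cusp forms have the largest threshold, and whether values between the two ends occur.
We answer these questions here.

\subsection{Thresholds and nilpotent orbits}
Let $\bG$ be a connected semisimple group over $\Q$, let $G=\bG(\R)^0$ have Lie algebra $\g$, and let $\Gamma\subset G\cap\bG(\Q)$ be an arithmetic subgroup.
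Fix an irreducible closed subspace $\pi\subset L^2_{\mathrm{cusp}}(\Gamma\bs G)$.
Write $d$ for its Gelfand--Kirillov dimension, $\pi^\infty$ for its smooth vectors, and $\|\cdot\|_s$ for the Sobolev norm of order $s$.

Let $\tau\neq0$ be a representation of $\bG$ on a finite-dimensional $\Q$-vector space, with a $\Gamma$-stable lattice $L_\tau$. Put
\[
\Ht_\tau(x)=\max_{0\ne\ell\in L_\tau}|\tau(x)^{-1}\ell|^{-1},\qquad x\in\Gamma\bs G,
\]
\[
s(\tau)=\inf\Bigl\{s\ge0 \Bigm| \sup_x\,\Ht_\tau(x)|\varphi(x)|\ll\|\varphi\|_s\text{ for }\varphi\in\pi^\infty\Bigr\}.
\]
The threshold of \cite{BGKKS} is $s(\mathbf 1)$. The other $s(\tau)$ measure the cost of decay in the cusps.

For a hyperbolic element $H\in\g$, let $\lambda_\tau(H)$ be the largest eigenvalue of $\tau(H)$, and let $\rho(H)$ be half the sum of the positive eigenvalues of $\ad H$.
Let $\cF(\pi)$ be the set of rational $\mathfrak{sl}_2$-triples $(e,h,f)$ whose Fourier coefficient is non-zero on $\pi^\infty$ (see \S\ref{ss:def}).
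Let $\cN(\pi)\subset\g$ be the set of real points of the associated variety of the annihilator of $\pi^\infty$.
We define a global and a local exponent by
\[
r(\tau)=\max_{(e,h,f)\in\cF(\pi)}(\rho+\lambda_\tau)(h),\qquad
r_\infty(\tau)=\max_{(e,h,f),\ e\in\cN(\pi)}(\rho+\lambda_\tau)(h).
\]
The second maximum runs over real triples.

\begin{thm}[Theorem \ref{main}]
For all $\pi$ and $\tau$,
\[
\max\{d,\,r(\tau)\}\le 2s(\tau)\le\min\{d+r(\tau),\,r_\infty(\tau)\}.
\]
In particular, $s(\tau^{\otimes k})/k$ tends to $\frac12\max_{\cF(\pi)}\lambda_\tau(h)$ as $k\to\infty$.
\end{thm}

No temperedness is assumed, and $\Gamma$ need not be a congruence subgroup.
The main point of the proof is that constant terms along certain unipotent groups decide how far a vector of given frequency reaches into the cusp.
The extreme depths turn out to be given by $\mathfrak{sl}_2$-triples.
In the eigenvalue aspect, large values in the cusp were produced from Whittaker coefficients by Brumley and Templier \cite{BT}.

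\subsection{Generic cusp forms}
Let $G=KAN$ be an Iwasawa decomposition.
Let $h_0\in\fa$ take the value $2$ on each simple restricted root.
We call $\pi$ \emph{generic} if $\cF(\pi)$ contains a triple with $h$ conjugate to $h_0$.
For quasi-split $\bG$, this means that some Whittaker coefficient is non-zero.
We always have $\rho(h_0)\ge\dim N$. For simple non-compact $\g$, equality holds only for $\mathfrak{so}(n,1)$.

\begin{thm}[Corollary \ref{exact} and Theorem \ref{converse}]
If $\pi$ is generic, then $2s(\tau)=(\rho+\lambda_\tau)(h_0)$ for every $\tau$.

Suppose that $\rho(h_0)>\dim N$, and that either $\g$ is simple or $\bG$ is quasi-split and almost $\Q$-simple.
Then there is $\delta=\delta(G)>0$ such that every non-generic $\pi$ satisfies $2s(\mathbf 1)\le\rho(h_0)-\delta$.
\end{thm}

\begin{cor}[Corollary \ref{examples}]
Every cuspidal representation of $\SL_n$ over a number field $F$ has threshold $[F:\Q]\,n(n^2-1)/12$.
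For $\SL_m$ over an indefinite quaternion division algebra over $\Q$ with $m\ge3$, one always has $d<2s(\mathbf 1)<\rho(h_0)$.
\end{cor}

A tempered minimal principal series has Sobolev gap $\rho(h_0)$ by \cite{BGKKS}.
For such a representation, the second assertion puts the threshold strictly between the two ends.
We do not determine the exact threshold of every non-generic cusp form: when the bounds in Theorem \ref{main} differ, an error of at most $d/2$ remains.

\subsection*{Notation}
Let $\theta$ be the Cartan involution of $K$, with $\g=\fk\oplus\fp$.
The Killing form $B$ identifies $\g$ with $\g^*$, and $|Z|^2=-B(Z,\theta Z)$.
For hyperbolic $H$, symbols such as $\g_{H>1}$ and $\g_{H=1}$ denote the corresponding sums of eigenspaces of $\ad H$.
We use $\lambda_\sigma$ for any finite-dimensional real representation $\sigma$ of $\g$.
Thus $2\rho=\lambda_{\wedge\g}$ and $\lambda_{\sigma\otimes\sigma'}=\lambda_\sigma+\lambda_{\sigma'}$.
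The zero triple counts as an $\mathfrak{sl}_2$-triple.
For a unipotent $\Q$-subgroup $U$, the compact quotient $[U]=(\Gamma\cap U)\bs U$ carries its invariant probability measure.
Implied constants may depend on $\Gamma$, $\pi$, $\tau$ and on Sobolev orders.

\section{Sobolev norms and Siegel sets}

This section collects standard facts on Sobolev norms and gives a first pointwise bound in the cusp.

\subsection{Sobolev norms}
Let $\Delta_K=-\sum Z_a^2$ for an orthonormal basis $(Z_a)$ of $\fk$.
Put $\Lambda=(1+\Delta_K)^{1/2}$ and $\|\varphi\|_s=\|\Lambda^s\varphi\|$.
Let $V_R\subset\pi$ be the sum of the eigenspaces of $\Lambda$ with eigenvalue at most $R$, and let $\Pi_R$ be the orthogonal projection onto it.
By \cite[Theorem 1.2]{V1}, we have $\dim V_R\asymp R^d$ for large $R$. Recall also that $d\le\dim N$.

The Casimir element acts by a scalar, so the analogue of $\Delta_K$ for $\fp$ differs from $\Delta_K$ by a constant.
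Hence, for $Z\in\g$, large $R$ and $v\in V_R$,
\begin{equation}\label{band}
\pi(Z)v\in V_{R+O(1)},\qquad\|\pi(Z)v\|\le2R\,|Z|\,\|v\|.
\end{equation}
For an integer $n\ge0$, the norm $\|\cdot\|_n$ is therefore equivalent to the Sobolev norm formed with all of $\g$.
By interpolation, $\pi(g)$ is bounded for each $\|\cdot\|_s$ with $s\geq0$, locally uniformly in $g\in G$.

Take an orthonormal basis $(\varphi_j)$ of $\pi$ with $\Lambda\varphi_j=\nu_j\varphi_j$, and set
\[
E_s(x)^2=\sum_j\nu_j^{-2s}|\varphi_j(x)|^2,\qquad \cK_R(x)=\sum_{\nu_j\le R}|\varphi_j(x)|^2 .
\]
Then $E_s(x)\in[0,\infty]$ is the norm of evaluation at $x$ with respect to $\|\cdot\|_s$, and it is log-convex in $s$.
The integral $\int_{\Gamma\bs G}E_s^2=\sum\nu_j^{-2s}$ is finite for $s>d/2$ and infinite for $0\le s<d/2$.
The inequality $\cK_R\le R^{2s}E_s^2$ and dyadic summation give
\begin{equation}\label{limsup}
2s(\tau)=\limsup_{R\to\infty}\frac{\log\sup_x\Ht_\tau(x)^2\cK_R(x)}{\log R}.
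\end{equation}

\subsection{A bound on Siegel sets}
By reduction theory \cite{Bo}, every point of $\Gamma\bs G$ has a representative
\begin{equation}\label{siegel}
x=p\exp(Y)g_0,\qquad Y\in\fs^+ .
\end{equation}
Here $P$ is one of finitely many minimal parabolic $\Q$-subgroups, and $\fs^+$ is the closed positive chamber in the real Lie algebra $\fs$ of a fixed maximal $\Q$-split torus of $P$.
The elements $p\in P(\R)\cap G$ and $g_0\in G$ lie in fixed compact sets, which we are free to enlarge.
The second estimate below is the argument of \cite{BR}, with the covering multiplicity taken into account.

\begin{lem}\label{first}
Let $s_0>d/2$. For $x$ as in \eqref{siegel}, we have $\Ht_\tau(x)\asymp e^{\lambda_\tau(Y)}$ and $E_{s_0}(x)\ll e^{\rho(Y)}$.
\end{lem}
\begin{proof}
We have $\Ht_\tau(x)\ll\|\tau(x)\|\ll e^{\lambda_\tau(Y)}$.
The top eigenspace of $\tau(Y)$ is rational and $P$-stable, and only finitely many such spaces occur.
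A lattice vector in it gives the opposite inequality.

Let $\Omega$ be a compact neighborhood of $1$ in $G$.
Since $E_{s_0}(x)\ll E_{s_0}(xg)$ for $g\in\Omega$, integration over $\Omega$ gives
\[
E_{s_0}(x)^2\ll\#\{\gamma\in\Gamma\mid x^{-1}\gamma x\in\Omega\Omega^{-1}\}\cdot\int_{\Gamma\bs G}E_{s_0}^2 .
\]
Put $a=\exp Y$.
Choose a compact neighborhood $\Omega_0$ of $1$ such that $p\Omega_0\Omega_0^{-1}p^{-1}\cap\Gamma=\{1\}$ for all $p$ in question.
For the elements $\gamma$ being counted, the sets
\[
(pa)^{-1}\gamma(pa)\cdot(\Omega_0\cap a^{-1}\Omega_0a)
\]
are disjoint and lie in a fixed compact set.
Each has volume $\gg e^{-2\rho(Y)}$, as one sees in exponential coordinates.
So their number is $O(e^{2\rho(Y)})$.
\end{proof}

\section{Constant terms and Fourier coefficients}

We now attach to $\pi$ a set $\cS$ of hyperbolic elements and find its extreme points.
This yields the upper bound $d+r(\tau)$.

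\subsection{Definitions}\label{ss:def}
For a rational triple $(e,h,f)$, put $\g_j=\g_{h=j}$ and $U_j=\exp\g_{h\ge j}$.
The formula $\psi(\exp Z)=e^{2\pi iB(f,Z)}$ defines a character of $U_2$.
The triple belongs to $\cF(\pi)$ if $\psi$ is trivial on $\Gamma\cap U_2$ and the functional
\[
W(\varphi)=\int_{[U_2]}\varphi(u)\overline{\psi(u)}\,du
\]
is non-zero on $\pi^\infty$.
All rational triples are allowed, so all cusps are taken into account.

Call $H\in\g$ \emph{split} if it lies in the real Lie algebra of a $\Q$-split torus.
Then $U(H)=\exp\g_{H>1}$ is defined over $\Q$.
Let $\cS$ be the set of split $H$ for which the constant term $\varphi\mapsto\int_{[U(H)]}\varphi$ is non-zero on $\pi^\infty$.

\begin{lem}\label{poly}
Let $\fs$ be the Lie algebra of a maximal $\Q$-split torus.
Then $\cS\cap\fs$ is a compact neighborhood of $0$.
It is a union of polyhedra, each defined by inequalities $\alpha(H)\le1$ for some of the roots $\alpha$ of $\fs$.
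\end{lem}
\begin{proof}
Let $U'\subset U$ be unipotent $\Q$-subgroups.
Since $U$ is amenable, the invariant measure of $[U]$ lies in the closed convex hull of the right translates of the measure of $[U']$.
So if the constant term along $U'$ vanishes on $\pi^\infty$, the one along $U$ vanishes too.

It follows that, together with $H_1$, the set $\cS\cap\fs$ contains the polyhedron $\{H\mid U(H)\subset U(H_1)\}$.
This polyhedron has the stated form, and there are only finitely many possibilities for it.
For $H_1=0$ it is a neighborhood of $0$.

Finally, choose a chamber containing a given $H\in\fs$.
If $\alpha(H)>1$ for a simple root $\alpha$, then $U(H)$ contains the unipotent radical of a proper parabolic $\Q$-subgroup.
Cuspidality then gives $H\notin\cS$. Hence $\cS\cap\fs$ is bounded.
\end{proof}

\subsection{Extreme points}
The perturbation in the next proof is a simple form of the deformation of Whittaker pairs due to Gomez, Gourevitch and Sahi \cite{GGS}.
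They showed that the maximal orbits attached to a cusp form are distinguished over the base field.

\begin{prop}\label{extreme}
Let $\sigma\ne0$ be a finite-dimensional real representation of $\g$. Then
\[
\max_{H\in\cS}\lambda_\sigma(H)=\tfrac12\max_{(e,h,f)\in\cF(\pi)}\lambda_\sigma(h).
\]
The right side is attained at a triple whose centralizer contains no non-trivial $\Q$-split torus.
\end{prop}
\begin{proof}
If $(e,h,f)\in\cF(\pi)$, then $h/2\in\cS$, because $\psi$ is trivial on the normal subgroup $U(h/2)=U_3$ of $U_2$.

All maximal $\Q$-split tori are conjugate.
By Lemma \ref{poly}, the sets $\cS\cap\fs$, transported to one of them, make up a finite union of compact polyhedra.
So we can choose $H\in\cS$ which maximizes $\lambda_\sigma$ and, subject to this, maximizes $B(H,H)$.

Put $U^+=\exp\g_{H\ge1}$.
The constant terms along $U(H)$ define functions on the compact torus $(\Gamma\cap U^+)U(H)\bs U^+$, and they are not all zero.
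By Fourier expansion, there is a rational $f\in\g_{H=-1}$ such that
\begin{equation}\label{nonzero}
\varphi\longmapsto\int_{[U^+]}\varphi(u)e^{-2\pi iB(f,\log u)}\,du
\end{equation}
is well defined and non-zero.

Let $Z$ commute with $f$ and lie with $H$ in the Lie algebra of a $\Q$-split torus. We claim that $Z=0$.
For small $t$ of either sign,
\[
\g_{H+tZ>1}=\g_{H>1}\oplus(\g_{H=1}\cap\g_{tZ>0}).
\]
This is an ideal of $\g_{H\ge1}$ on which $B(f,\cdot)$ vanishes.
Thus \eqref{nonzero} factors through the constant term along $U(H+tZ)$, and so $H+tZ\in\cS$.
The convex function $t\mapsto\lambda_\sigma(H+tZ)$ has a local maximum at $0$, so it is constant near $0$.
If $Z\ne0$, the strict convexity of $t\mapsto B(H+tZ,H+tZ)$ contradicts the choice of $H$. This proves the claim.

By the graded Jacobson--Morozov theorem, $f$ lies in a rational triple with $e\in\g_{H=1}$ and $h\in\g_{H=0}$.
Let $S$ be the smallest $\Q$-split torus whose Lie algebra contains $H$.
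Its centralizer in $\g$ is $\g_{H=0}$, so $S$ commutes with the split torus generated by $h$.
The claim therefore applies to $Z=H-h/2$, and gives $H=h/2$.
Now \eqref{nonzero} is the functional $W$, so $(e,h,f)\in\cF(\pi)$.
Applying the claim once more gives the assertion on the centralizer.
\end{proof}

\subsection{Decay in the cusp}
Let $x$ be as in \eqref{siegel}.
If $Y\ne0$, let $t>0$ be the least number with $Y/t\in\cS$, and put $H=Y/t$.
Such a $t$ exists by Lemma \ref{poly}.
If $Y=0$, put $t=0$ and $H=0$.

\begin{prop}\label{decay}
For $s_0>d/2$ and real $n\ge0$, we have $E_{s_0+n}(x)\ll e^{t(\rho(H)-n)}$.
Consequently $2s(\tau)\le d+r(\tau)$.
\end{prop}
\begin{proof}
By log-convexity we may assume that $n$ is an integer, and by Lemma \ref{first} that $Y\ne0$.
For $t'$ slightly less than $t$, we have $Y/t'\notin\cS$ and $U(Y/t')=\exp\g_{H\ge1}$.
Call this group $U$. It is normal in $P$, and only finitely many such groups occur.

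For $\varphi\in\pi^\infty$, the function $\Phi(u)=\varphi(ux)$ has mean zero on the compact connected manifold $[U]$.
So do its derivatives along left-invariant vector fields.
Applying the mean value inequality $n$ times, we get
\[
\sup|\Phi|\ll\max\sup|Z_1\cdots Z_n\Phi|,
\]
where the $Z_j$ run through a basis of $\g_{H\ge1}$.
Differentiating $\Phi$ along $Z$ amounts to applying $\Ad(x^{-1})Z$ to $\varphi$, and $|\Ad(x^{-1})Z|\ll e^{-t}|Z|$.
Lemma \ref{first}, applied to $ux$ with $u$ in a compact subset of $U$, now gives
\[
|\varphi(x)|\ll e^{-nt}e^{t\rho(H)}\|\varphi\|_{s_0+n}.
\]

Proposition \ref{extreme} for $\sigma=\wedge\g\otimes\tau\otimes\tau$ shows that $(\rho+\lambda_\tau)(H)\le r(\tau)/2$.
So $\Ht_\tau E_{s_0+n}$ is bounded for $n=r(\tau)/2$.
\end{proof}

\section{Test vectors attached to a Fourier coefficient}

The aim of this section is the lower bound.
We first build approximate eigenvectors for $\g$, in the spirit of \cite{MW} and \cite{NV}.
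Their unipotent translates are nearly orthogonal, which removes any need for temperedness.

\subsection{Approximate eigenvectors}
Fix a non-zero $(e,h,f)\in\cF(\pi)$ and $w\in\pi^\infty$ with $W(w)=1$. Put
\[
\xi=2\pi B(f,\cdot),\qquad a_t=\exp\bigl(\tfrac12(\log t)h\bigr),\qquad\psi_t(u)=\psi(a_tua_t^{-1}).
\]
Then $\xi$ vanishes on $\g_j$ for $j\ne2$, and $\Ad(a_t)=t^{j/2}$ on $\g_j$. Moreover $\psi_t(\exp Z)=e^{it\xi(Z)}$.

Take $\chi\in C_c^\infty(\g_{h\ge2})$ with integral one. For $L\ge1$, set $u_Y=\exp(L^{-1/2}Y)$ and
\begin{equation}\label{wL}
w_L=\int_{\g_{h\ge2}}\chi(Y)\,\overline{\psi_L(u_Y)}\,\pi(u_Ya_L^{-1})w\,dY .
\end{equation}
For $Z\in\g$, consider the skew-symmetric operator $D_Z=L^{-1/2}(\pi(Z)-iL\xi(Z))$.

\begin{lem}\label{coherent}
We have $\|D_{Z_1}\cdots D_{Z_n}w_L\|\ll_n|Z_1|\cdots|Z_n|$, uniformly in $L$.
\end{lem}
\begin{proof}
Consider finite sums of integrals \eqref{wL} in which $w$ is any fixed smooth vector and $\chi=\chi_L$ stays bounded in $C_c^\infty$.
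Such families are bounded in norm.
It suffices to show that this class is stable under $D_Z$ for fixed $Z$.

Put $Z'=\Ad(u_Y^{-1})Z$. Then
\[
D_Z\,\pi(u_Y)=\pi(u_Y)\bigl(D_{Z'}+iL^{1/2}\xi(Z'-Z)\bigr).
\]
The element $Z'$ is a polynomial in $L^{-1/2}Y$ with constant term $Z$.
So the scalar term and the coordinates of $Z'$ can be absorbed into $\chi_L$.
We are reduced to inserting $D_Z$ to the right of $\pi(u_Y)$, for a fixed $Z\in\g_j$.

If $j\le1$, then $D_Z\pi(a_L^{-1})w=L^{(j-1)/2}\pi(a_L^{-1})\pi(Z)w$, which has the required form.
If $j\ge2$, then $\overline{\psi_L(u)}\pi(u)D_Z$ is the derivative of $\overline{\psi_L(u)}\pi(u)$ along the left-invariant vector field $L^{-1/2}Z$ of $U_2$.
In the coordinate $Y$, the coefficients of this field are polynomials in $L^{-1/2}Y$.
Integration by parts again gives the required form.
\end{proof}

\begin{lem}\label{orth}
For every $n$, we have $|\langle\pi(u)w_L,w_L\rangle|\ll_nL^{-n/2}$, uniformly over all $u\in U_1$ with $\|\Ad(u)-1\|\ge1$.
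\end{lem}
\begin{proof}
Put $A=\Ad(u)$.
In the $\mathfrak{sl}_2$-module $\operatorname{End}(\g)$, the element $A-1$ is a sum of vectors of positive weight.
The lowering operator is injective on such sums. Therefore
\[
\|[\ad f,A]\|\gg\|A-1\|\ge\|A\|/2 .
\]
Choose unit vectors $Z_1,Z_2$ with $|B([\ad f,A]Z_1,Z_2)|\gg\|A\|$. By the invariance of $B$,
\[
B([\ad f,A]Z_1,Z_2)=B(f,[AZ_1,Z_2])-B(f,[Z_1,A^{-1}Z_2]).
\]
Set $Z=[Z_1,A^{-1}Z_2]/\|A\|$, so that $AZ=[AZ_1,Z_2]/\|A\|$.
Since $\|A^{-1}\|=\|A\|$, both $Z$ and $AZ$ are bounded.
The number $\eta=\xi(Z)-\xi(AZ)$ satisfies $|\eta|\gg1$.

We have $D_{AZ}\pi(u)-\pi(u)D_Z=iL^{1/2}\eta\,\pi(u)$. Iteration gives
\[
(iL^{1/2}\eta)^n\pi(u)=\sum_{j=0}^n(-1)^j\binom nj D_{AZ}^{n-j}\,\pi(u)\,D_Z^j .
\]
Take the matrix coefficient at $w_L$, move $D_{AZ}^{n-j}$ to the other side, and apply Lemma \ref{coherent}.
\end{proof}

\subsection{The lower bound}

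\begin{prop}\label{lower}
We have $2s(\tau)\ge(\rho+\lambda_\tau)(h)$.
\end{prop}
\begin{proof}
Put $U'=(\Gamma\cap U_1)U_2$.
Conjugation by $\Gamma\cap U_1$ preserves $\psi$ and the measure of $[U_2]$.
So $\psi$ extends to a character of $U'$, trivial on $\Gamma\cap U_1$, with $W(\pi(u)\varphi)=\psi(u)W(\varphi)$.
In exponential coordinates, $U'$ is the product of a lattice in $\g_1$ with $\g_{h\ge2}$.
Hence, for any compact neighborhood $\Omega$ of $1$ in $U_1$,
\begin{equation}\label{volume}
\vol_{U'}(U'\cap a_t\Omega a_t^{-1})\asymp t^{\rho(h)},\qquad t\ge1.
\end{equation}

Fix $0<\vep<1$. For large $R$, put $L=R^\vep$ and $w'=\pi(a_L)w_L$.
By \eqref{wL}, we have $W(w')=1$ and $\|w'\|_n\ll_nL^{Cn}$, with $C$ independent of $n$ and $\vep$.
Take a non-negative $\chi_1\in C_c^\infty(U_1)$ equal to one near $1$.
Put $m(u)=c_R\,\chi_1(a_R^{-1}ua_R)$, where $c_R$ is chosen so that $\int_{U'}m=1$.
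Then $c_R\asymp R^{-\rho(h)}$ by \eqref{volume}. Define
\[
v=\pi(a_R^{-1})\int_{U'}m(u)\overline{\psi(u)}\,\pi(u)w'\,du .
\]

We have $W(\pi(a_R)v)=1$, so $|v(ua_R)|\ge1$ for some $u\in U_2$.
A lattice vector in the top eigenspace of $\tau(h)$ is fixed by $u$. Hence
\begin{equation}\label{big}
\sup_x\Ht_\tau(x)|v(x)|\gg R^{\lambda_\tau(h)/2}.
\end{equation}

Next,
\[
\|v\|^2\le\iint m(u)m(u')\,\bigl|\langle\pi(a_L^{-1}u'^{-1}ua_L)w_L,w_L\rangle\bigr|\,du\,du' .
\]
The subset of $U_1$ to which Lemma \ref{orth} does not apply is relatively compact.
By \eqref{volume}, it contributes $O(c_RL^{\rho(h)})$.
The rest is $O_n(L^{-n/2})$ for every $n$. Thus
\begin{equation}\label{small}
\|v\|^2\ll R^{-(1-\vep)\rho(h)}.
\end{equation}

To bound the derivatives of $v$, write
\[
v=\int_{a_R^{-1}U'a_R}\chi_1(u)\overline{\psi_R(u)}\,\pi(u)\pi(a_R^{-1})w'\,d\nu(u).
\]
Here $\nu$ is a Haar measure, and its mass on the support of $\chi_1$ is bounded.
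Apply $\pi(Z)$ and move it to the right of $\pi(u)$, as in Lemma \ref{coherent}.
A component in $\g_j$ with $j\le2$ passes through $\pi(a_R^{-1})$ at the cost of the factor $R^{j/2}\le R$.
A component with $j\ge3$ is removed by integration by parts at bounded cost, since $\psi_R$ is trivial on $U_3$.
Repeating this, we obtain $\|v\|_n\ll_nR^n\|w'\|_n\ll_nR^{n(1+C\vep)}$.

Let $s>s(\tau)$ and $n>s$.
We combine \eqref{big} and \eqref{small} with $\|v\|_s\le\|v\|^{1-s/n}\|v\|_n^{s/n}$, and let $R\to\infty$. This gives
\[
\lambda_\tau(h)\le2s(1+C\vep)-(1-\vep)(1-s/n)\rho(h).
\]
Now let $n\to\infty$ and $\vep\to0$.
\end{proof}

\section{A recursion for the reproducing kernels}

Here we compare $\cK_R$ with spherical averages of a kernel of lower frequency.
The comparison gives the upper bound $r_\infty(\tau)$, and it will be used again for non-generic forms.

\subsection{Lowering the frequency}
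For $h\in\fa$ and $T\ge1$, write $a_{h,T}=\exp(\frac12(\log T)h)$.
We say that a finite set $\cH\subset\fa$ \emph{covers} $\pi$ if each $h\in\cH$ is conjugate to $-h$ and
\[
\cN(\pi)\subset\bigcup_{h\in\cH}\Ad(K)\g_{h\ge2}.
\]
The set $\cN(\pi)$ consists of finitely many nilpotent orbits.
Since $G=KAN$, the set $\Ad(K)\g_{h\ge2}$ is $G$-stable for dominant $h$.
Thus the dominant neutral elements of these orbits cover $\pi$.
So does $\{h_0\}$, because $\g_{h_0\ge2}$ is the Lie algebra of $N$.

The proof of the next lemma uses a semiclassical limit measure, as in \cite{NV}.

\begin{lem}\label{step}
Suppose that $\cH$ covers $\pi$.
There is $C$ such that, for each $T\ge1$, all sufficiently large $R$ and all $v\in V_R$,
\[
\|v\|^2\le C\sum_{h\in\cH}T^{\rho(h)}\int_K\|\Pi_{CR/T}\,\pi(ka_{h,T})^{-1}v\|^2\,dk .
\]
\end{lem}
\begin{proof}
We begin with a geometric estimate.
For $h\in\cH$, consider the elements $Z_0+\sum_{j>0}(Z_j+\theta Z_j)$ of $\fk$ with $Z_j\in\g_{h=j}$ and $|Z_j|\le c_0T^{-j/2}$, where $c_0$ is a small constant.
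Their exponentials form a subset of $K$ of volume $\gg T^{-\rho(h)}$.
On this subset, $a_{h,T}^{-1}ka_{h,T}$ stays bounded.
Moreover, $\Ad(a_{h,T}^{-1})$ contracts $\g_{h\ge2}$ by a factor of at least $T$.
Hence there are $c_1,C_1>0$, independent of $T$, such that every $\xi\in\cN(\pi)$ with $|\xi|\le2$ satisfies
\begin{equation}\label{geom}
\sum_{h\in\cH}T^{\rho(h)}\vol\{k\in K\mid|\Ad(ka_{h,T})^{-1}\xi|<C_1/T\}\ge c_1 .
\end{equation}

Take $C=\max\{C_1,2/c_1\}$.
Suppose that, for some $T$, the inequality fails for unit vectors $v_j\in V_{R_j}$ with $R_j\to\infty$.
By \eqref{band}, after passing to a subsequence, all the limits
\[
\ell(Z_1\cdots Z_n)=\lim_j(iR_j)^{-n}\langle\pi(Z_1)\cdots\pi(Z_n)v_j,v_j\rangle
\]
exist and are symmetric in $Z_1,\dots,Z_n$.
They define a linear form $\ell$ on polynomials on $\g^*=\g$.
It satisfies $\ell(1)=1$, $\ell(|p|^2)\ge0$ and $\ell(Z^2|p|^2)\le4|Z|^2\ell(|p|^2)$.
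So multiplication by the elements of $\g$ gives commuting bounded self-adjoint operators for the form $\ell(p\bar q)$.
By the spectral theorem, $\ell$ is integration against a probability measure $\mu$ on $\{|\xi|\le2\}$.
If $p$ is the principal symbol of an element annihilating $\pi^\infty$, then $\ell(|p|^2)=0$.
Thus $\mu$ is supported on $\cN(\pi)$.

Fix $g\in G$, and consider the spectral measure of $R_j^{-2}\Lambda^2$ at the vector $\pi(g)^{-1}v_j$.
Its moments tend to those of the image of $\mu$ under $\xi\mapsto|(\Ad(g)^{-1}\xi)_\fk|^2$.
That image has compact support, so the measures converge weakly. Hence
\[
\liminf_j\|\Pi_{C_1R_j/T}\,\pi(g)^{-1}v_j\|^2\ge\mu\{\xi\mid|\Ad(g)^{-1}\xi|<C_1/T\}.
\]
By Fatou's lemma and \eqref{geom}, the right side of the asserted inequality has lower limit at least $Cc_1\ge2$.
This is a contradiction.
\end{proof}

\subsection{The recursion}

\begin{prop}\label{recursion}
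Suppose that $\cH$ covers $\pi$.
There is $C_0\ge1$ such that, for each $T\ge1$, all sufficiently large $R$ and all $x$,
\[
\cK_R(x)\le C_0\sum_{h\in\cH}T^{\rho(h)}\int_K\cK_{C_0R/T}(xka_{h,T})\,dk .
\]
\end{prop}
\begin{proof}
We first construct a smoothing measure.
Take a rescaled bump function $\beta$ on $K$, supported in the ball of radius $1/(10R)$, with $\|\beta\|_2=1$ and $\|\Lambda\beta\|_2\le C'R$.
Let $\beta'$ be its projection to the eigenvalues of $\Lambda$ up to $100C'R$. Then $\|\beta-\beta'\|_2\le1/100$.
The probability measure $\mu$ proportional to $|\beta'|^2dk$ has mass less than $1/10$ outside the ball.
Therefore $\|\pi(\mu)-1\|\le1/2$ on $V_R$.
Since $|\beta'|^2$ involves only highest weights of size $O(R)$, the operator $\pi(\mu)$ kills the orthogonal complement of $V_{C''R}$ for a constant $C''$.

Let $v\in V_{C''R}$ represent the functional $\varphi\mapsto(\pi(\mu)\varphi)(x)$.
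The inverse of $\pi(\mu)$ on $V_R$ has norm at most $2$, so $\cK_R(x)\le4\|v\|^2$.
For $g\in G$ and $L\ge1$,
\[
\|\Pi_L\pi(g)^{-1}v\|^2=\sup_{\varphi\in V_L,\ \|\varphi\|\le1}\Bigl|\int_K\varphi(xk'g)\,d\mu(k')\Bigr|^2\le\int_K\cK_L(xk'g)\,d\mu(k').
\]
Apply Lemma \ref{step} to $v$, and absorb $k'$ into the Haar measure of $K$.
\end{proof}

\begin{cor}\label{local}
If $\cH$ covers $\pi$, then $2s(\tau)\le\max_{h\in\cH}(\rho+\lambda_\tau)(h)$.
\end{cor}
\begin{proof}
Call the maximum $b$, and put $M(R)=\sup\Ht_\tau^2\cK_R$.
This is finite by Proposition \ref{decay}. We have
\[
\Ht_\tau(x)\le\|\tau(ka_{h,T})^{-1}\|\,\Ht_\tau(xka_{h,T})\ll T^{\lambda_\tau(h)/2}\,\Ht_\tau(xka_{h,T}).
\]
So $M(R)\le C_2T^bM(C_0R/T)$ for large $R$, with $C_2$ independent of $T$.
For $T>C_0$, iteration and \eqref{limsup} give $2s(\tau)\le\log(C_2T^b)/\log(T/C_0)$.
Let $T\to\infty$.
\end{proof}

\section{Determination of the thresholds}

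We combine the preceding estimates, and then prove the power saving for non-generic representations.

\subsection{The general estimate}

\begin{thm}\label{main}
For all $\pi$ and $\tau$,
\[
\max\{d,\,r(\tau)\}\le2s(\tau)\le\min\{d+r(\tau),\,r_\infty(\tau)\},
\qquad
\lim_{k\to\infty}\frac{s(\tau^{\otimes k})}k=\frac12\max_{\cF(\pi)}\lambda_\tau(h).
\]
\end{thm}
\begin{proof}
Minkowski's theorem gives $\Ht_\tau\gg1$.
So $E_s$ is bounded, and hence square-integrable, for $s>s(\tau)$. This shows $2s(\tau)\ge d$.
The other three inequalities are Propositions \ref{decay} and \ref{lower} and Corollary \ref{local}.
The limit follows from $\lambda_{\tau^{\otimes k}}=k\lambda_\tau$.
\end{proof}

\begin{cor}\label{exact}
Let $(e,h,f)\in\cF(\pi)$.
Suppose that $h$ is conjugate to $h_0$, or that $\cN(\pi)$ lies in the closure of $\Ad(\bG(\C))e$.
Then $2s(\tau)=(\rho+\lambda_\tau)(h)$ for every $\tau$.
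\end{cor}
\begin{proof}
The lower bound is Theorem \ref{main}.
In the first case, the upper bound is Corollary \ref{local} with $\cH=\{h_0\}$.
For the second case, recall that $\lambda_\sigma(h)=\max\{j\mid\sigma(e)^j\ne0\}$.
This number cannot increase when $e$ is replaced by a point of its orbit closure.
Hence $r_\infty(\tau)\le(\rho+\lambda_\tau)(h)$.
\end{proof}

\subsection{Non-generic representations}
We need the quantitative non-divergence theorem of Kleinbock and Margulis in the following form.

\begin{thm}[{\cite[Proposition 3.4 and Theorem 5.2]{KM}}]\label{KM}
There is $\alpha=\alpha(G)>0$ with the following properties.
\begin{enumerate}
\item If $\Phi\ne0$ is a linear combination of matrix coefficients of $K$ on $\wedge\g$, then
\[
\vol\{k\in K\mid|\Phi(k)|<\vep\sup|\Phi|\}\ll\vep^\alpha .
\]
\item Let $c>0$ and $x,g\in G$.
Suppose that $\sup_{k\in K}|\Ad(xkg)^{-1}\ell|\ge c$ for all $j$ and all non-zero $\ell\in\wedge^jL_{\Ad}$.
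Then, uniformly in $x$ and $g$,
\[
\vol\{k\in K\mid\Ht_{\Ad}(xkg)>Q\}\ll_cQ^{-\alpha}.
\]
\end{enumerate}
\end{thm}

The results of \cite{KM} are stated on Euclidean balls.
To obtain this form, cover $K$ by finitely many small analytic charts.
On a finite-dimensional space of analytic functions on the connected group $K$, the supremum over any fixed ball is comparable to the supremum over $K$.

\begin{thm}\label{converse}
Suppose that $\rho(h_0)>\dim N$, and that either $\g$ is simple or $\bG$ is quasi-split and almost $\Q$-simple.
There is $\delta=\delta(G)>0$ such that $2s(\mathbf 1)\le\rho(h_0)-\delta$ for every non-generic $\pi$.
In particular, $2s(\mathbf 1)=\rho(h_0)$ if and only if $\pi$ is generic.
\end{thm}
\begin{proof}
Put $b=\rho(h_0)$. This is an integer, so $d\le\dim N\le b-1$.
Decompose each $\wedge^j\g$ orthogonally into irreducible real representations.
Let $\sigma$ run through the non-trivial ones, and put $l_\sigma=\lambda_\sigma(h_0)/2$.
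Since $\g$ has no compact factor, $l_\sigma>0$.

\emph{Step 1: the relevant points are not too deep.}
Let $(e,h,f)\in\cF(\pi)$, and let $h^+\in\fa$ be the dominant conjugate of $h$.
By Dynkin's theorem \cite[\S3.5]{CM}, the simple restricted roots take values in $\{0,1,2\}$ on $h^+$.
So $h_0-h^+$ is dominant.
It is non-zero on every simple factor of $\g$, because $\pi$ is not generic.
In the quasi-split case, we use here that a rational nilpotent element which is regular in one factor is regular in all of them.
A non-zero dominant weight is therefore positive on $h_0-h^+$.

There are finitely many possible $h^+$.
By Proposition \ref{extreme}, there is $q=q(G)\in(0,1)$ with $\lambda_\sigma(H)\le ql_\sigma$ for all $H\in\cS$ and all $\sigma$.
Fix $q<q_1<q_2<1$.

Let $x$, $t$ and $H$ be as in Proposition \ref{decay}, so that
\[
\cK_R(x)\ll_n R^{2s_0+2n}e^{2t(\rho(H)-n)}.
\]
If $e^t\ge R^{q_1/q}$, a large $n$ gives $\cK_R(x)\ll1$.
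We may therefore assume that $e^t<R^{q_1/q}$. Then
\begin{equation}\label{shallow}
\|\sigma(x)\|\ll R^{q_1l_\sigma}.
\end{equation}

\emph{Step 2: iteration of the recursion.}
Fix $\vep>0$. Take $T$ large in terms of $\vep$, and then $R$ large.
Implied constants may now depend on $T$ and $\vep$. Put
\[
a=a_{h_0,T},\qquad m=\lfloor q_2\log R/\log T\rfloor,\qquad L=R(C_0/T)^m .
\]
Then $R^{1-q_2}\le L\le R$.
Let $k,k_1,\dots,k_m$ be independent and uniformly distributed in $K$, and set $g=k_1a\cdots k_ma$.
Applying Proposition \ref{recursion} $m$ times with $\cH=\{h_0\}$, we get
\begin{equation}\label{walk}
\cK_R(x)\le(C_0T^b)^m\,\mathbb E\,\cK_L(xkg)\le R^\vep(R/L)^b\,\mathbb E\,\cK_L(xkg).
\end{equation}

\emph{Step 3: the point $xkg$ usually returns from the cusp.}
Let $\mathrm{pr}$ be the orthogonal projection onto the lowest restricted weight space of $\sigma$.
This space is stable under a minimal parabolic subgroup.
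So its $K$-translates span $\sigma$, and $\sup_k|\mathrm{pr}\,\sigma(k)w|\gg|w|$ for all vectors $w$.
The Cartan decomposition of $g^{-1}$ then gives
\begin{equation}\label{expand}
\sup_{k\in K}|\sigma(kg)^{-1}w|\gg\|\sigma(g^{-1})\|\,|w| .
\end{equation}
We also have $|\sigma(ka)^{-1}w|\ge T^{l_\sigma}|\mathrm{pr}\,\sigma(k^{-1})w|$.
Put $\beta=\alpha/2$.
By Theorem \ref{KM} (1), there is $C_3$ independent of $T$ such that
\[
\int_K|\sigma(ka)^{-1}w|^{-\beta}\,dk\le C_3T^{-\beta l_\sigma}|w|^{-\beta}.
\]
This is a contraction inequality of the kind used in \cite{EM}. Iterating it, we find
\[
\mathbb E\,\|\sigma(g^{-1})\|^{-\beta}\le(C_3T^{-\beta l_\sigma})^m\ll R^{\vep-\beta q_2l_\sigma}.
\]
Put $\delta_1=\beta(q_2-q_1)\min_\sigma l_\sigma$.
By Markov's inequality, outside an event of probability $O(R^{\vep-\delta_1})$ we have $\|\sigma(g^{-1})\|\ge R^{q_1l_\sigma}$ for all $\sigma$.

Fix such a $g$.
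A non-zero $\ell\in\wedge^jL_{\Ad}$ has an irreducible component $w$ with $|w|\gg1$.
If that component is trivial, $w$ is fixed by $G$.
Otherwise, \eqref{shallow} and \eqref{expand} give
\[
\sup_k|\sigma(xkg)^{-1}w|\gg\|\sigma(g^{-1})\|/\|\sigma(x)\|\gg1 .
\]
So Theorem \ref{KM} (2) applies. Altogether, for $Q\ge1$,
\begin{equation}\label{prob}
\mathbb P\bigl(\Ht_{\Ad}(xkg)>Q\bigr)\ll Q^{-\alpha}+R^{\vep-\delta_1}.
\end{equation}

\emph{Step 4: conclusion.}
Corollary \ref{local} gives $\cK_L(y)\ll L^{b+\vep}$ for all $y$.
Since $2\rho\le(\dim G)\lambda_{\Ad}$, Lemma \ref{first} also gives
\[
\cK_L(y)\ll L^{b-1+\vep}\,\Ht_{\Ad}(y)^{\dim G}.
\]
Take $Q=L^{1/(2\dim G)}$.
Use the second bound when $\Ht_{\Ad}(xkg)\le Q$, and the first bound otherwise.
By \eqref{walk} and \eqref{prob},
\[
\cK_R(x)\ll R^{b+3\vep}\bigl(L^{-1/2}+L^{-\alpha/(2\dim G)}+R^{-\delta_1}\bigr).
\]
We have $L\ge R^{1-q_2}$, and $\vep$ is arbitrary. By \eqref{limsup}, the theorem holds with
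\[
\delta=\min\Bigl\{\frac{1-q_2}2,\ \frac{\alpha(1-q_2)}{2\dim G},\ \delta_1\Bigr\}.\qedhere
\]
\end{proof}

\subsection{Examples}

\begin{cor}\label{examples}
Let $F$ be a number field.
\begin{enumerate}
\item If $\bG=\Res_{F/\Q}\SL_n$, then every $\pi$ satisfies
\[
s(\tau)=[F:\Q]\frac{n(n^2-1)}{12}+\frac{\lambda_\tau(h_0)}2 .
\]
\item Let $D$ be a central division algebra over $F$, and let $\bG=\Res_{F/\Q}\SL_m(D)$. Then every $\pi$ satisfies
\[
0\le s(\mathbf 1)-(\dim_\Q D)\frac{m(m^2-1)}{12}\le\frac d2 .
\]
If $F=\Q$, $D$ is an indefinite quaternion algebra and $m\ge3$, then $d<2s(\mathbf 1)<\rho(h_0)$.
\item If $F$ is totally real and $\pi$ is generated by a holomorphic Hilbert--Siegel cusp form of degree $n$, then $s(\mathbf 1)=[F:\Q]\,n(n+1)/4$.
\end{enumerate}
\end{cor}
\begin{proof}
In the situation of (2), take a maximizing triple from Proposition \ref{extreme}.
A decomposition of $D^m$ into two non-zero $\mathfrak{sl}_2$-stable $D$-subspaces would give a non-trivial $\Q$-split torus in its centralizer.
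Hence $h$ has the eigenvalues $m-1,m-3,\dots,1-m$ on $D^m$, each with multiplicity one over $D$. Therefore
\[
r(\mathbf 1)=\rho(h)=(\dim_\Q D)\sum_{j=1}^{m-1}j(m-j)=(\dim_\Q D)\frac{m(m^2-1)}6 .
\]
Theorem \ref{main} gives the first assertion of (2).
If $D=F$, then $h$ is conjugate to $h_0$, and Corollary \ref{exact} gives (1).

In the quaternion case, $G=\SL_{2m}(\R)$.
So $d\le m(2m-1)$ and $\rho(h_0)=m(4m^2-1)/3$. For $m\ge3$,
\[
r(\mathbf 1)-d\ge\frac{m(2m^2-6m+1)}3>0,\qquad
\rho(h_0)-r(\mathbf 1)-d\ge\frac{2m(m-1)(m-2)}3>0 .
\]

For (3), the cusp form has a non-zero Fourier coefficient with totally positive index.
This gives a triple in $\cF(\pi)$ with $h=\operatorname{diag}(1_n,-1_n)$, so that $\rho(h)=[F:\Q]\,n(n+1)/2$.
The closure of its complex orbit consists of all elements of square zero.
The associated variety of a highest weight module consists of elements of square zero.
It meets the dense orbit in the variety of the annihilator, by \cite[Theorem 8.4]{V2}.
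So the second case of Corollary \ref{exact} applies.
\end{proof}

\end{document}
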